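\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\n}{\mathbf{n}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Dir}{\mathscr{D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The MIT bag equations are ill-posed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dirac operator, MIT bag model, free boundary, ill-posedness, infinite mass limit}

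\begin{document}

\begin{abstract}
The MIT bag model couples Dirac fields to a freely moving wall. We prove that its Cauchy problem is ill-posed at the spherical ground state, with or without surface tension. The linearized equations have modes of angular momentum $\ell$ that grow like $\exp(c\ell^{1/3}t)$. For $k\leq s<\frac43k-8$, a generic compatible $C^s$ perturbation of the ground state has no $C^k$ solution on any time interval. When the quarks are confined by a large finite mass $m$, the spherical bag is linearly unstable at a rate at least $c\sqrt m$. Without surface tension, H\"older dependence on the data, with any exponent above $1/2$, fails near every smooth solution whose wall has a nondegenerate convex point.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Context}
In the MIT bag model \cite{CJJTW}, a hadron is a bounded region in which the quarks obey the free Dirac equation. The wall of this region reflects the quarks. It is itself an unknown: it moves so that the pressure of the quarks balances a constant exterior pressure, to which a surface tension is often added \cite{HK}. Most applications start from one explicit solution, the static ball of \cite{CJJT}.

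In the mathematical literature, the wall is at rest or has a prescribed motion. Arrizabalaga, Le Treust, Mas and Raymond \cite{ALMR} derived the reflecting boundary condition on a fixed smooth domain by letting an exterior mass tend to infinity. This limit was later obtained for resolvents \cite{BBZ} and on non-smooth domains \cite{BKMP}. Le Treust \cite{LeT} derived the static spherical bag from finite mass models. For a prescribed moving wall, the Dirac equation is well-posed \cite{GM}. The optimal static shape has been found among simply connected planar domains \cite{AQ}. To our knowledge that problem is open in dimension three, and it is not solved here. For a free wall, small oscillations \cite{Reb,DR} and radial motions \cite{CC} were studied by physicists, but we know of no theorem on the Cauchy problem.

We ask whether the model reached in the infinite mass limit defines an evolution at all. The answer is negative, already near the ground state, and surface tension does not help. The defect is visible before the limit: bags of finite mass are linearly unstable, at a rate that diverges with the mass.

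Two ideas come from elsewhere. For the wave equation with an oblique derivative condition, it is known that repeated reflections on a convex boundary can destroy well-posedness, see Ikawa \cite{Ika}. The passage from growing modes to ill-posedness is in the spirit of the Lax--Mizohata theorem, see \cite{Met} for nonlinear versions and \cite{GVD} for a sublinear growth rate.

\subsection{The bag equations}
We equip $\R^{1+3}$ with the product $X\cdot Y=-X^0Y^0+\mathbf X\cdot\mathbf Y$. There are $N\geq1$ quarks of mass $m_0\geq0$, so that $\psi=(\psi_1,\dots,\psi_N)$ takes values in $\C^{4N}$. The matrices
\[
\beta=\begin{pmatrix}1_2&0\\0&-1_2\end{pmatrix},\qquad
\alpha_j=\begin{pmatrix}0&\sigma_j\\\sigma_j&0\end{pmatrix},
\]
where the $\sigma_j$ are the Pauli matrices, act on each quark.

\begin{notation}
The Hermitian product $\langle\cdot,\cdot\rangle$ is antilinear on the left. We set
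\begin{gather*}
c(X)=i\beta(X^0-\alpha\cdot\mathbf X),\qquad (\varphi,\psi)=\Re\langle\varphi,\beta\psi\rangle,\\
\Dir=-i\beta(\pa_t+\alpha\cdot\nabla_x),\qquad P=\Dir+m_0 .
\end{gather*}
Then $\Dir^2=\Box=-\pa_t^2+\Delta$, and
\begin{equation}\label{eq:cliff}
c(X)^2=X\cdot X,\qquad (c(X)\varphi,\psi)=-(\varphi,c(X)\psi).
\end{equation}
A bag is a set $W=\bigcup_t\{t\}\times\Omega_t$, with $\Omega_t$ a bounded domain, whose wall $\Sigma=\bigcup_t\{t\}\times\pa\Omega_t$ is timelike. Its outward unit normal is $\n$, its mean curvature is $H=\operatorname{div}_\Sigma\n$, and $\Gamma_0=\{0\}\times\pa\Omega_0$. The projections $\Xi^\pm=\frac12(1\pm c(\n))$ satisfy
\begin{equation}\label{eq:iso}
(\Xi^\pm\varphi,\psi)=(\varphi,\Xi^\mp\psi).
\end{equation}
\end{notation}

\begin{definition}
Let $a,b\geq0$ with $a+b>0$. A $C^k$ \emph{solution of the bag equations} is a bag with a $C^k$ wall and a field $\psi\in C^k(\overline W;\C^{4N})$ such that
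\begin{equation}\label{eq:bag}
P\psi=0\ \text{ in }W,\qquad \Xi^-\psi=0\quad\text{and}\quad -(\psi,\pa_\n\psi)=b+aH\ \text{ on }\Sigma .
\end{equation}
Given a smooth solution and a function $\phi$ on $\overline{\Omega_0}$ vanishing on $\pa\Omega_0$, a solution \emph{issued from $\phi$} is a solution on some interval $[0,\tau]$ whose wall has the same initial position and velocity, and whose initial field is $\psi(0)+\phi$.
\end{definition}

The MIT model is the case $a=0$. For a wall at rest, $\Xi^-\psi=0$ is the condition $-i\beta(\alpha\cdot\n)\psi=\psi$ of \cite{ALMR}.

\begin{definition}
A \emph{spherical bag} is a solution for which $\Omega_t$ is the unit ball $B$ and
\[
\psi_j=e^{-i\lambda t}\begin{pmatrix}u_0(r)\chi_j\\ i v_0(r)\,\sigma\cdot\hat x\,\chi_j\end{pmatrix},\qquad x=r\hat x,\quad \lambda>0,\quad\chi_j\in\C^2,
\]
with $u_0(1)=v_0(1)=1$. We write $\Theta=\sum_j|\chi_j|^2$.
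\end{definition}

The radius has been normalized by scaling. The pressure balance reads $2(\lambda-1)\Theta=b+2a$. The ground state of \cite{CJJT} has $m_0=a=0$ and $\lambda\approx2.04$.

\subsection{Linearized equations, heuristics, and results}
\subsubsection{The linearized equations}
Let $(W,\psi)$ be a smooth solution for $|t|\leq1$. We extend $\psi$ smoothly and write $W=\{d<0\}$, where $d$ is smooth and equals the signed Lorentzian distance to $\Sigma$ near $\Sigma$. There we put $\n=\nabla d$. A nearby configuration is described by a pair $U=(w,h)$: its bag is $W'=\{d<h\}$ and its field is $\psi+w$. On $\Sigma$, let $p=b+aH$ and
\begin{align*}
Lh&=-\tfrac12c(\nabla_\Sigma h)\psi-h\,\Xi^-\pa_\n\psi,\\
V&=Hp-\tfrac12\pa_\n^2(\psi,\psi)+a\operatorname{Tr}\big((d\n)^2\big).
\end{align*}
Let $L^*$ be the formal adjoint, $\int_\Sigma gL^*w=\int_\Sigma(Lg,w)$, and define the \emph{residuals}
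\[
R_1U=Pw,\qquad R_2U=\Xi^-w-Lh,\qquad R_3U=2L^*w+a\Box_\Sigma h+Vh .
\]
The first is a function on $W$, and the other two are functions on $\Sigma$.

\begin{lemma}\label{lem:lin}
The first variations of the three equations \eqref{eq:bag} are $R_1U$, $R_2U$, and $R_3U$ plus a linear combination, with smooth coefficients, of the components of $R_1U|_\Sigma$ and $R_2U$.
\end{lemma}

\begin{proof}
The normal varies by $-\nabla_\Sigma h$, which gives $R_2U$. The mean curvature varies by $-\Box_\Sigma h-\operatorname{Tr}((d\n)^2)h$. By \eqref{eq:iso}, $(\psi,\psi)=0$ on $\Sigma$. Hence the pressure $-\frac12\pa_\n(\psi,\psi)$ varies by
\[
\dot p=-(\psi,\pa_\n w)-(\pa_\n\psi,w)-\tfrac12h\,\pa_\n^2(\psi,\psi).
\]
We now compute modulo $R_1U$ and $R_2U$. With $\Dir_\Sigma=\Dir-c(\n)\pa_\n$, we have $(\psi,\pa_\n w)=(\psi,(\Dir_\Sigma+m_0)w)$. Let $g\in C_c^\infty(\Sigma)$, and apply the formula $\int_\Sigma\operatorname{div}_\Sigma X=\int_\Sigma HX\cdot\n$ to the field defined by $X\cdot Y=(g\psi,c(Y)w)$. We find
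\[
\int_\Sigma g(\psi,\pa_\n w)=\int_\Sigma\big((\Dir_\Sigma+m_0)(g\psi),w\big)-gH(\psi,w).
\]
Moreover,
\[
(\Dir_\Sigma+m_0)(g\psi)+g\pa_\n\psi=-2Lg,\qquad(\psi,w)=(\psi,Lh)=ph .
\]
Therefore $\dot p=2L^*w+\big(Hp-\frac12\pa_\n^2(\psi,\psi)\big)h$.
\end{proof}

We call $R_1U=R_2U=R_3U=0$ the \emph{linearized equations}.

\begin{definition}
A smooth solution is \emph{H\"older stable} if there are $s\in\mathbb N$, $\varsigma>\frac12$ and $\tau,C>0$ with the following property. For every $\phi\in C_c^\infty(\Omega_0;\C^{4N})$ that is small in $C^s$, some solution issued from $\phi$ exists on $[0,\tau]$ and is described by a pair $U$ with
\[
\|U\|_{C^3([0,\tau]\times\R^3)}\leq C\|\phi\|_{C^s}^{\varsigma}.
\]
\end{definition}

This is a weak requirement. It allows any loss of derivatives and does not ask for uniqueness.

\subsubsection{Heuristics}
Take $a=0$. A ripple $h$ of frequency $\Lambda$ on the wall radiates a wave of size $\Lambda h$. One expects this wave to press back on the wall with a force of size $\Lambda^2h$. By \eqref{eq:cliff} that term vanishes, and the force is only of size $\Lambda h$. An incoming wave of size $1$ exerts a pressure of size $\Lambda$. It thus creates a ripple of size $1$, and an outgoing wave of size $\Lambda$. So each reflection costs one derivative.

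Along a convex wall, an almost tangent ray is reflected arbitrarily often in a given time. Diffraction limits its angle to $\Lambda^{-1/3}$, which suggests the growth rate $\Lambda^{1/3}$. For $a>0$ the wall is a membrane whose waves travel at the speed of light, and these almost tangent rays are exactly the ones it fails to resist. Our main theorem confirms this picture.

\begin{theorem}\label{thm:main}
Consider a spherical bag, for any $N$, $m_0$, $a$ and $b$.
\begin{enumerate}[\rm (i)]
\item There is $z_0\in\C$ with $\Im z_0>0$ such that, for all large $\ell$, the linearized equations have a smooth solution with $h=\Re(e^{-i\omega_\ell t})Y_\ell$, where $Y_\ell\neq0$ is a real spherical harmonic of degree $\ell$ and
\[
\omega_\ell=\ell+(\ell/2)^{1/3}\big(z_0+o(1)\big).
\]
\item Let $k,s$ be integers with $k\leq s<\frac43k-8$, and let $X^s$ be the closure of $C_c^\infty(B;\C^{4N})$ in $C^s(\overline B)$. For every $\phi\in X^s$ outside a meagre real linear subspace, there is no $C^k$ solution issued from $\phi$, on any time interval.
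\item The spherical bag is not H\"older stable.
\end{enumerate}
\end{theorem}

\begin{remark}
The data in (ii) agree with the static solution to order $s$ at the wall, so they satisfy the compatibility conditions. They can be taken arbitrarily small. Since $s-k$ can be arbitrarily large, there is no local existence theorem in H\"older or Sobolev spaces of high order, even with a fixed loss of derivatives.
\end{remark}

\begin{remark}
These statements concern the classical equations. The growing modes involve Dirac waves of both signs of the energy, and we claim nothing about a quantized model with a filled Dirac sea. We also do not decide whether solutions exist for all compatible $C^\infty$ or Gevrey data.
\end{remark}

\subsubsection{Bags of finite mass}
Let us confine the quarks by an exterior mass $m$, as in \cite{ALMR,LeT}, and leave the wall free. The field is now continuous on $\R^{1+3}$, and
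\begin{equation}\label{eq:finite}
(P+m\mathbf 1_{W^c})\psi=0,\qquad m(\psi,\psi)=b+aH\ \text{ on }\Sigma .
\end{equation}
We mark interior and exterior values by $\mathrm i$ and $\mathrm e$. The derivative $\pa_\n\psi$ jumps by $-mc(\n)\psi$ across $\Sigma$. So the linearized equations are $(P+m\mathbf 1_{W^c})w=0$ off $\Sigma$, together with
\begin{equation}\label{eq:finlin}
w^{\mathrm e}-w^{\mathrm i}=mh\,c(\n)\psi,\qquad 2m(\psi,w^{\mathrm i})+a\Box_\Sigma h+V_mh=0\quad\text{on }\Sigma,
\end{equation}
where $V_m=m\,\pa_\n(\psi^{\mathrm i},\psi^{\mathrm i})+a\operatorname{Tr}((d\n)^2)$.

\begin{theorem}\label{thm:finite}
Every spherical bag is the limit, as $m\to+\infty$, of static solutions of \eqref{eq:finite} with $\Omega_t=B$. There is $c>0$ such that, for all large $m$, the equations linearized at these solutions have a solution with
\[
w(t)\in L^2(\R^3),\qquad h=\Re(e^{-i\omega t})Y_\ell,\qquad \Im\omega\geq c\sqrt m,
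\]
for some $\ell$ depending on $m$.
\end{theorem}

\subsubsection{Bags of arbitrary shape}
Without surface tension, no symmetry is needed. Let
\[
T(X)=(\psi,c(X)\pa_X\psi)
\]
be the quadratic form of the energy-momentum tensor.

\begin{theorem}\label{thm:general}
Let $a=0$ and let $(W,\psi)$ be a smooth solution for $|t|\leq1$. Assume that, at some point of $\Gamma_0$, there is a null vector $\mathbf k_0$ tangent to $\Sigma$ such that
\begin{equation}\label{eq:hyp}
d\n(\mathbf k_0)\cdot\mathbf k_0>0,\qquad T(\mathbf k_0)\neq0 .
\end{equation}
Then $(W,\psi)$ is not H\"older stable.
\end{theorem}

\begin{remark}
Consider a static bag of any shape, with $\psi_j=e^{-i\lambda_jt}\varphi_j(x)$ and energy density $e=\sum_j\lambda_j|\varphi_j|^2$. On $\Sigma$, the form $T$ is trace free, $T(\pa_t)=e$ and $T(\n)=b$. The mean of $T(\pa_t+\mathbf e)$ over the unit vectors $\mathbf e$ tangent to $\pa\Omega_0$ is therefore $\frac12(3e-b)$. Every bounded smooth domain has strictly convex boundary points, and \eqref{eq:hyp} holds unless $e=b/3$ at all of them. For a spherical bag, $e=2\lambda\Theta>b$. Since \eqref{eq:hyp} is an open condition, the theorem covers all smooth solutions close to a spherical bag.
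\end{remark}

\subsection{Organization of the paper}
Section~\ref{sec:dual} shows how approximate solutions of the linearized equations constrain the nonlinear ones. The growing modes are built in Section~\ref{sec:modes}, and Theorem~\ref{thm:main} follows in Section~\ref{sec:main}. Theorems~\ref{thm:finite} and~\ref{thm:general} are proved in Sections~\ref{sec:finite} and~\ref{sec:general}.

\section{A duality formula}\label{sec:dual}
We have no energy estimate at our disposal. Instead, we test a given solution against linear solutions that decay quickly in time. In this section, $W$ and $\Sigma$ are restricted to $0\leq t\leq\tau$. For two pairs $Z=(\zeta,g)$ and $U=(w,h)$, we set
\[
\mathscr B(Z,U)=\int_W(R_1Z,w)+\int_\Sigma\Big((R_2Z,w)-\tfrac12h\,R_3Z\Big).
\]

\begin{proposition}\label{prop:dual}
Let $Z$ and $U$ be of class $C^2$. Assume that $Z$ vanishes near $t=\tau$, and that $w$, $h$ and $\nabla_\Sigma h$ vanish on $\Gamma_0$. Then
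\[
\Im\int_{\Omega_0}\langle\zeta(0),w(0)\rangle=\mathscr B(Z,U)-\mathscr B(U,Z).
\]
\end{proposition}

\begin{proof}
Define a vector field $X$ by $X\cdot Y=(\zeta,c(Y)w)$. By \eqref{eq:cliff} and \eqref{eq:iso},
\begin{gather*}
\operatorname{div}X=(\zeta,Pw)-(P\zeta,w),\qquad X^0=\Im\langle\zeta,w\rangle,\\
X\cdot\n=(\Xi^-\zeta,w)-(\zeta,\Xi^-w).
\end{gather*}
Apply the divergence theorem, and use
\[
\int_\Sigma(\Xi^-\zeta,w)=\int_\Sigma(R_2Z,w)+\tfrac12g\big(R_3U-a\Box_\Sigma h-Vh\big)
\]
together with the same identity with $Z$ and $U$ exchanged. The terms containing $V$ and $\Box_\Sigma$ cancel. The assumptions remove all boundary terms from the integrations by parts on $\Sigma$.
\end{proof}

\begin{lemma}\label{lem:crit}
Assume that, for all $\tau\in(0,1)$ and $J\in\mathbb N$, there are $c>0$, a sequence $\Lambda\to+\infty$, smooth pairs $Z_\Lambda=(\zeta_\Lambda,g_\Lambda)$ vanishing near $t=\tau$, and functions $\phi_\Lambda\in C_c^\infty(\Omega_0)$ such that, for $j=1,2,3$ and all $s$,
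\begin{gather*}
\|Z_\Lambda\|_\infty=O(\Lambda^4),\qquad\|R_jZ_\Lambda\|_\infty=O(\Lambda^{-J}),\qquad\|\phi_\Lambda\|_{C^s}=O(\Lambda^{s+4}),\\
\Im\int_{\Omega_0}\langle\zeta_\Lambda(0),\phi_\Lambda\rangle\geq c .
\end{gather*}
Then $(W,\psi)$ is not H\"older stable.
\end{lemma}

\begin{proof}
Let $U$ describe a solution, with $\delta=\|U\|_{C^3}$ small. The function $P(\psi+w)$ vanishes in $W'$, and its gradient is $O(\delta)$ between the two walls. Hence $R_1U=O(\delta^2)$ on $\overline W$. Taylor's formula along horizontal segments joining the two walls, and Lemma~\ref{lem:lin}, then give $R_2U,R_3U=O(\delta^2)$.

Suppose that H\"older stability holds, and take $\phi=\Lambda^{-A}\phi_\Lambda$ with $A$ so large that $2\varsigma(A-s-4)>A+4$. Then $\delta=O(\Lambda^{-\varsigma(A-s-4)})$, and Proposition~\ref{prop:dual} gives
\[
c\Lambda^{-A}\leq C\big(\Lambda^{-J}\delta+\Lambda^4\delta^2\big).
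\]
For $J>A$ the right-hand side is $o(\Lambda^{-A})$, a contradiction.
\end{proof}

\section{About the oscillations of a spherical bag}\label{sec:modes}
We fix a spherical bag. Let $Y_\ell$ be a real zonal harmonic of degree $\ell$, normalized in $L^2(\Sp)$, whose axis is parallel to the total spin $\sum_j\langle\chi_j,\sigma\chi_j\rangle$. Any axis will do if this vector is zero. We put
\[
\nu=\ell+\tfrac12=2q^3 .
\]
The next proposition collects what we need about the linearized equations.

\begin{proposition}\label{prop:modes}
There are $z_0$ with $\Im z_0>0$ and frequencies $\omega_\ell=\nu+q(z_0+o(1))$ such that, for $\omega=\omega_\ell$ and for $\omega=\overline{\omega_\ell}$, the linearized equations have a smooth solution with
\begin{equation}\label{eq:h}
h=(e^{-i\omega t}+e^{i\bar\omega t})Y_\ell .
\end{equation}
Let $Z_\ell=(\zeta_\ell,g_\ell)$ be the solution for $\overline{\omega_\ell}$, and let $\gamma_\ell=\Im\omega_\ell$.
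\begin{enumerate}[\rm (i)]
\item For all $j\in\mathbb N$ and $t\geq 0$,
\[
\|\zeta_\ell(t)\|_{H^j(B)}=O(\ell^{j+2}e^{-\gamma_\ell t}),\qquad\|Z_\ell(t)\|_{H^{-j}(\Sp)}=O(\ell^{1-j}e^{-\gamma_\ell t}).
\]
\item There are $c>0$ and $\phi_\ell\in C_c^\infty(B)$ such that, for all $s$,
\[
\|\phi_\ell\|_{C^s}=O(\ell^{s+4}),\qquad\Im\int_B\langle\zeta_\ell(0),\phi_\ell\rangle\geq c\ell .
\]
\end{enumerate}
\end{proposition}

\subsection{Separation of variables}
We write $[u,v]$ for the spinor with upper component $u$ and lower component $i\sigma\cdot\hat x\,v$. Then $c(\n)[u,v]=[v,u]$, and
\[
([u,v],[u',v'])=\Re\big(\langle u,u'\rangle-\langle v,v'\rangle\big).
\]
We recall some facts from \cite[Section 4.6]{Tha}. On $\C^2$-valued spherical harmonics of degree $\ell$, the operator $\K=1-i\sigma\cdot(x\times\nabla)$ has the eigenvalues $\kappa=\ell+1$ and $\kappa=-\ell$. The corresponding projections are
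\[
\Pi_{\ell+1}=\frac{\K+\ell}{2\ell+1},\qquad\Pi_{-\ell}=\frac{\ell+1-\K}{2\ell+1}.
\]
If $\K\mathcal Y=\kappa\mathcal Y$, then $\sigma\cdot\hat x\,\mathcal Y$ has degree $\ell\pm1$. The partial wave $e^{-iEt}[u(r)\mathcal Y,v(r)\mathcal Y]$ is annihilated by $\Dir+\mu$ if and only if
\begin{equation}\label{eq:ode}
u'=\frac{\kappa-1}{r}u-(E+\mu)v,\qquad v'=-\frac{\kappa+1}{r}v+(E-\mu)u .
\end{equation}
With $\Phi=u'(1)/u(1)$, it follows that
\begin{equation}\label{eq:M}
\M_\kappa(E):=\frac{u(1)+v(1)}{u(1)-v(1)}=\frac{E+\mu+\kappa-1-\Phi(E)}{E+\mu-\kappa+1+\Phi(E)} .
\end{equation}
In this section $\mu=m_0$, and $u$ is the regular solution $r^{-1/2}J_\nu\big(r\sqrt{E^2-m_0^2}\big)$. Then $\Phi$ is even and $\Phi(\bar E)=\overline{\Phi(E)}$. Our choice of axis gives $\sum_j\langle\chi_j,\K(Y_\ell\chi_j)\rangle=\Theta Y_\ell$ on $\Sp$, and so
\begin{equation}\label{eq:weights}
\sum_j\langle\chi_j,\Pi_\kappa(Y_\ell\chi_j)\rangle=\frac{|\kappa|}{2\nu}\,\Theta Y_\ell .
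\end{equation}

\subsection{The dispersion relation}
\begin{lemma}\label{lem:disp}
Let $s_\kappa(\omega)=\omega+2\lambda-1-\kappa$ and
\begin{align}
G_\ell(\omega)&=\Theta\sum_{\kappa\in\{\ell+1,-\ell\}}\frac{|\kappa|}{2\nu}\,s_\kappa(\omega)^2\M_\kappa(\lambda+\omega),\notag\\
F_\ell(\omega)&=G_\ell(\omega)+G_\ell(-\omega)+2a\big(\omega^2-\ell(\ell+1)\big)+2V.\label{eq:F}
\end{align}
If the four numbers $\M_\kappa(\lambda\pm\omega)$ are finite and $F_\ell(\omega)=0$, the linearized equations have a smooth solution satisfying \eqref{eq:h}.
\end{lemma}

\begin{proof}
Note that $V$ is a constant. By \eqref{eq:ode} with $\kappa=1$, we have $u_0'(1)-v_0'(1)=2-2\lambda$. On $\Sp$, we have $\sigma\cdot\nabla h\,\sigma\cdot\hat x=-\sigma\cdot\hat x\,\sigma\cdot\nabla h=(\K-1)h$. Setting $\mathcal S=i\pa_t+2\lambda-1-\K$, we obtain
\[
(Lh)_j=\tfrac12e^{-i\lambda t}\,[\mathcal S(h\chi_j),-\mathcal S(h\chi_j)] .
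\]
Write $w_j=[u_j,v_j]$. The condition $R_2U=0$ becomes
\begin{equation}\label{eq:kin}
u_j-v_j=e^{-i\lambda t}\mathcal S(h\chi_j)\quad\text{on }\Sigma .
\end{equation}
Since $\mathcal S$ is formally self-adjoint,
\[
2L^*w=\Re\sum_j\big\langle\chi_j,\mathcal S\big(e^{i\lambda t}(u_j+v_j)\big)\big\rangle .
\]
For $h$ given by \eqref{eq:h}, we solve $Pw=0$ and \eqref{eq:kin} by a sum of four regular partial waves for each quark. Their angular parts are $\Pi_\kappa(Y_\ell\chi_j)$, and their energies are $\lambda+\omega'$ with $\omega'\in\{\omega,-\bar\omega\}$. They are normalized by $u(1)-v(1)=s_\kappa(\omega')$. Using \eqref{eq:M}, \eqref{eq:weights} and $\overline{G_\ell(-\bar\omega)}=G_\ell(-\omega)$, we get
\[
R_3U=\Re\big(F_\ell(\omega)e^{-i\omega t}\big)Y_\ell .\qedhere
\]
\end{proof}

\subsection{Almost tangent waves}
We take $\omega=\nu+qz$, with $z$ in a closed disc $\mathbb D$ of the open upper half-plane. The following lemma is stated so as to apply also to the exterior problem of Section~\ref{sec:finite}.

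\begin{lemma}\label{lem:asym}
Let $\mu=2\eta_\ell q^2+O(1)$ with $\eta_\ell\to\eta\geq0$. Let $\Phi$, which depends on $\ell$, be even. Assume that the functions $\rho_\ell(z)=\Phi(\nu+qz)/(2q^2)$ are holomorphic near $\mathbb D$ and converge there uniformly to a solution $\rho$ of
\begin{equation}\label{eq:ric}
\rho'=\eta^2-z-\rho^2 .
\end{equation}
Put $\kappa_+=-\ell$ and $\kappa_-=\ell+1$. Then, uniformly on $\mathbb D$ and for bounded $\lambda$,
\begin{align}
\M_{\kappa_\pm}(\lambda\pm\omega)&=\pm\frac{\eta_\ell-\rho_\ell}{2q}-\frac{(2\lambda+1)\rho'}{4q^2}+o(q^{-2}),\label{eq:main2}\\
\M_{\kappa_\mp}(\lambda\pm\omega)^{-1}&=\pm\frac{\eta+\rho}{2q}+o(q^{-1}).\label{eq:minor2}
\end{align}
\end{lemma}

\begin{proof}
The derivatives of $\rho_\ell$ converge as well, so
\[
\Phi(\lambda\pm\omega)=\Phi(\omega\pm\lambda)=2q^2\rho_\ell\pm2\lambda q\rho'+o(q).
\]
Inserting this in \eqref{eq:M} gives \eqref{eq:minor2} and
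\[
\M_{\kappa_\pm}(\lambda\pm\omega)=\frac{\pm2q^2(\eta_\ell-\rho_\ell)+q(z-2\lambda\rho')+o(q)}{4q^3\pm2q^2(\eta+\rho)+o(q^2)} .
\]
In the expansion of this quotient, the coefficient of $1/(4q^2)$ is $z-2\lambda\rho'-\eta^2+\rho^2$. By \eqref{eq:ric}, it equals $-(2\lambda+1)\rho'$.
\end{proof}

We use the classical limits \cite[\S\S10.19(iii), 10.20]{DLMF}, which are locally uniform in $z\in\C$:
\begin{equation}\label{eq:bessel}
qJ_\nu(\nu+qz)\to\mathrm{Ai}(-z),\qquad qH^{(1)}_\nu(\nu+qz)\to2e^{-i\pi/3}\mathrm{Ai}(e^{-i\pi/3}z).
\end{equation}
Let $A(z)=\mathrm{Ai}(-z)$. Then $A''=-zA$, and all zeros of $A$ and $A'$ are real. Thus Lemma~\ref{lem:asym} applies to the regular solution, with $\eta_\ell=0$ and $\rho=A'/A$, and $\rho$ does not vanish on $\mathbb D$.

\begin{lemma}\label{lem:limit}
Uniformly on $\mathbb D$,
\[
q^{-4}F_\ell(\nu+qz)\longrightarrow f(z):=8az-4\Theta(2\lambda+1)\rho'(z).
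\]
The function $f$ is not identically zero, and it has a zero $z_0$ with $\Im z_0>0$.
\end{lemma}

\begin{proof}
We have $|\kappa|/(2\nu)=\frac12+O(q^{-3})$ and $s_{\kappa_\pm}(\pm\omega)^2=16q^6(1+O(q^{-2}))$. In the sum of the two terms described by \eqref{eq:main2}, the leading parts cancel, and what remains is
\[
-4\Theta(2\lambda+1)q^4\rho'+o(q^4).
\]
The two other terms are $O(q^3)$, by \eqref{eq:minor2} and $s_{\kappa_\mp}(\pm\omega)=O(q)$. The rest of \eqref{eq:F} is $8aq^4z+O(q^2)$. This proves the convergence.

Put $\epsilon=2a/(\Theta(2\lambda+1))\geq0$. By \eqref{eq:ric}, $f=4\Theta(2\lambda+1)\mathcal A/A^2$, where
\[
\mathcal A(z)=A'(z)^2+(1+\epsilon)zA(z)^2 .
\]
This entire function has order at most $\frac32$, and it is positive on $[0,+\infty)$. If $\epsilon=0$, then $\mathcal A(z)=\int_{-\infty}^zA^2>0$ on $\R$. If $\epsilon>0$, then $\mathcal A/A^2\sim\epsilon z$ as $z\to-\infty$. In both cases, $\mathcal A$ has finitely many real zeros.

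If it had no other zeros, Hadamard's factorization theorem would make it a polynomial times $e^{cz}$. But $\mathcal A$ decays faster than any exponential as $z\to-\infty$. So it has non-real zeros, and these come in conjugate pairs.
\end{proof}

\subsection{End of the proof of Proposition \ref{prop:modes}}
Center $\mathbb D$ at $z_0$. By Hurwitz's theorem, $F_\ell$ has a zero $\omega_\ell=\nu+q(z_0+o(1))$. Then $\overline{\omega_\ell}$ is a zero too, and Lemma~\ref{lem:disp} provides the two solutions.

By \eqref{eq:main2} and \eqref{eq:minor2}, each partial wave of $\zeta_\ell$ has a trace of size $O(\ell e^{-\gamma_\ell t})$ in $L^2(\Sp)$. This trace is made of harmonics of degrees $\ell$ and $\ell\pm1$, which proves the second bound in (i).

At $t=0$, a component $y$ of a partial wave solves $(\Delta+\varkappa)y=0$, where $\varkappa=E^2-m_0^2$ satisfies $|\varkappa|=O(\ell^2)$ and $|\Im\varkappa|\geq c\ell^{4/3}$. Subtracting the harmonic extension of its trace and using the Dirichlet resolvent, we get $\|y\|_{L^2(B)}=O(\ell^2)$. The elliptic estimate
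\[
\|y\|_{H^{j+2}(B)}\leq C\big(|\varkappa|\,\|y\|_{H^j(B)}+\|y\|_{H^{j+3/2}(\Sp)}\big)
\]
and interpolation give the first bound in (i).

At $t=0$, the right-hand side of \eqref{eq:kin} is $2(2\lambda-1-i\gamma_\ell-\K)(Y_\ell\chi_j)$. Hence $\|\zeta_\ell(0)\|_{L^2(\Sp)}\geq c\ell$. The coefficients of \eqref{eq:ode} are $O(\ell)$ near $r=1$, and each partial wave has size $O(\ell)$ at $r=1$. So there is $\eps>0$ such that the lower bound persists, with $c/2$, on the spheres of radius $r\in[1-\eps/\ell,1]$. Choose a nonzero $\vartheta\geq0$ in $C_c^\infty((0,\eps))$ and set
\[
\phi_\ell=i\,\vartheta(\ell(1-r))\,\zeta_\ell(0).
\]
Item (ii) follows from this lower bound, from (i), and from the embedding $H^{s+2}(B)\subset C^s(\overline B)$.

\section{Proof of the main theorem}\label{sec.4}\label{sec:main}
Item (i) is contained in Proposition~\ref{prop:modes}. Given $\tau>0$, let $\widetilde Z_\ell$ be the product of $Z_\ell$ with a smooth function of $t$ that equals $1$ on $[0,\tau/2]$ and vanishes near $\tau$. Since $\gamma_\ell\geq c\ell^{1/3}$,
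\begin{equation}\label{eq:small}
\|R_j\widetilde Z_\ell\|_\infty=O(\ell^{-\infty}),\qquad j=1,2,3 .
\end{equation}
Lemma~\ref{lem:crit}, with $\Lambda=\ell$, gives item (iii).

We turn to (ii), where necessarily $k\geq25$. Let $\phi\in X^s$, and suppose that a $C^k$ solution is issued from $\phi$. We will show that
\begin{equation}\label{eq:constraint}
\Im\int_B\langle\zeta_\ell(0),\phi\rangle=O(\ell^{5-4k/3}).
\end{equation}
For small $\tau$, the bag is $W'=\{r<1+h(t,\hat x)\}$, where $h\in C^k([0,\tau]\times\Sp)$ and $h=\pa_th=0$ at $t=0$. We extend the field to a $C^k$ function on $[0,\tau]\times\R^3$ and write it as $\psi+w$. Here $\psi$ is given everywhere by its Bessel functions, so that $Pw=0$ in $W'$. Let $U=(w,h)$.

\subsection{Flatness at the initial wall}
The equation $Pw=0$ expresses the time derivatives of $w$ at $t=0$ through the space derivatives of $\phi$. Since $s\geq k$, all derivatives of $w$ of order at most $k$ vanish on $\Gamma_0$. In particular, $w=O(t^k)$ on the moving wall.

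Assume that $\pa_t^ih(0,\cdot)=0$ for $i<j$, where $2\leq j\leq k-1$. Then $h$ and its angular gradient are $O(t^j)$, and $(\pa_th)^2=O(t^j)$. If $\n'$ is the normal to the moving wall, the first boundary condition gives
\[
0=(1-c(\n'))(\psi+w)=-i\beta\psi\,\pa_th+O(t^j).
\]
As $\psi$ does not vanish on $\Sigma$, we get $\pa_t^jh(0,\cdot)=0$. By induction, all derivatives of $h$ of order at most $k-1$ vanish at $t=0$.

\subsection{Size of the residuals}
The function $R_1U=Pw$ is $C^{k-1}$ and vanishes in $W'$. Therefore, in $W$,
\begin{equation}\label{eq:R1}
|R_1U|\leq C|h|^{k-1}\leq Ct^{(k-1)^2}.
\end{equation}

Let $\mathcal V$ be the space of functions in $C^{k-3}([0,\tau]\times\Sp)$ whose derivatives of order at most $k-3$ vanish at $t=0$. A derivative of order $i$ of such a function is $O(t^{k-3-i})$. Call a function \emph{quadratic} if it is a finite sum of products $y_0y_1y_2$ with $y_0\in C^{k-3}$ and $y_1,y_2\in\mathcal V$. By Leibniz's rule, the $C^{k-3}(\Sp)$ norm of a quadratic function at time $t$ is $O(t^{k-3})$.

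The boundary conditions on the moving wall have the form $\mathcal F(t,\hat x,y)=0$, where $\mathcal F$ is smooth and $\mathcal F(t,\hat x,0)=0$. The vector $y$ collects the derivatives of $h$ of order at most $2$, and the derivatives of $w$ of order at most $1$ evaluated at $r=1+h$. Its entries belong to $\mathcal V$. By Taylor's formula, $\pa_y\mathcal F(t,\hat x,0)\,y$ is quadratic.

Next, if $\widetilde w$ is a derivative of $w$ of order at most $1$, the difference
\[
\widetilde w|_{r=1+h}-\widetilde w|_{r=1}=h\int_0^1(\pa_r\widetilde w)|_{r=1+\theta h}\,d\theta
\]
is quadratic. So the first variations of the boundary conditions are quadratic. The same formula shows that $R_1U|_\Sigma$ is quadratic, since $Pw=0$ at $r=1+h$. By Lemma~\ref{lem:lin}, $R_2U$ and $R_3U$ are quadratic, and hence
\begin{equation}\label{eq:R23}
\|R_2U(t)\|_{C^{k-3}(\Sp)}+\|R_3U(t)\|_{C^{k-3}(\Sp)}\leq Ct^{k-3}.
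\end{equation}

\subsection{Conclusion}
We apply Proposition~\ref{prop:dual} to $\widetilde Z_\ell$ and $U$. By \eqref{eq:small}, $\mathscr B(\widetilde Z_\ell,U)=O(\ell^{-\infty})$. By \eqref{eq:R1}, \eqref{eq:R23} and Proposition~\ref{prop:modes}(i),
\[
|\mathscr B(U,\widetilde Z_\ell)|\leq C\int_0^{\infty}e^{-\gamma_\ell t}\big(\ell^2t^{(k-1)^2}+\ell^{4-k}t^{k-3}\big)\,dt=O\big(\ell^{4-k-(k-2)/3}\big).
\]
This proves \eqref{eq:constraint}.

Now consider the real linear forms on $X^s$
\[
\phi\longmapsto\ell^{4k/3-5}\,\Im\int_B\langle\zeta_\ell(0),\phi\rangle ,
\]
which do not depend on $\tau$. By Proposition~\ref{prop:modes}(ii), their norms are at least $c\ell^{4k/3-s-8}$, and this tends to infinity. By the Banach--Steinhaus theorem, the $\phi$ that satisfy \eqref{eq:constraint} form a meagre linear subspace of $X^s$. Item (ii) is proved.

\section{Bags of finite mass}\label{sec:finite}
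Here we prove Theorem~\ref{thm:finite}. Outside $B$, we use \eqref{eq:ode} with $\mu=m_0+m$ and the square integrable solution
\[
u=r^{-1/2}H^{(1)}_\nu\big(r\sqrt{E^2-\mu^2}\big),\qquad\Im\sqrt{E^2-\mu^2}>0 .
\]
It defines $\Phi^{\mathrm e}$ and $\M^{\mathrm e}_\kappa$ through \eqref{eq:M}. Again $\Phi^{\mathrm e}$ is even and commutes with complex conjugation. The symbols $\M_\kappa$, $\rho_\ell$, $\rho$ keep their meaning from Section~\ref{sec:modes}.

\subsection{The static solution}
For $\ell=0$ and $\kappa=1$, we have $\Phi^{\mathrm e}=-1-\sqrt{\mu^2-E^2}$. Thus
\[
\M_1^{\mathrm e}(E)^{-1}=\frac{E-1}{2m}+O(m^{-2})
\]
for bounded $E$. The function $1/\M_1$ vanishes at $\lambda$ and changes sign there, because \eqref{eq:ode} gives
\[
\pa_E(v/u)(1)=u(1)^{-2}\int_0^1(u^2+v^2)r^2\,dr>0 .
\]
So there are real numbers $\lambda_m\to\lambda$ at which $1/\M_1$ and $1/\M^{\mathrm e}_1$ take a common value $\eps\sim(\lambda-1)/(2m)$.

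This yields a continuous solution of the Dirac equation in \eqref{eq:finite}, with traces
\[
e^{-i\lambda_mt}\,[(1+\eps)\chi_j,(1-\eps)\chi_j].
\]
On $\Sigma$, we have $m(\psi,\psi)=4m\eps\Theta$, which tends to $b+2a$. We multiply the $\chi_j$ by a common factor tending to $1$ so that equality holds. This is the static solution of the theorem. Its potential $V_m$ is a constant of size $O(m)$. We keep the letters $\lambda,\chi_j,\Theta$ for these convergent quantities.

\subsection{The dispersion relation}
Take $h$ as in \eqref{eq:h} and decompose $w$ into partial waves. For one of them, write the values of $(u+v,u-v)$ at $r=1$ as $x(\M_\kappa,1)$ inside and $y(\M^{\mathrm e}_\kappa,1)$ outside. The jump condition in \eqref{eq:finlin} reads
\[
y\M_\kappa^{\mathrm e}-x\M_\kappa=2m,\qquad y-x=-2m\eps .
\]
Hence $x=2m(1+\eps\M^{\mathrm e}_\kappa)/(\M^{\mathrm e}_\kappa-\M_\kappa)$. The contribution of this wave to $(\psi,w^{\mathrm i})$ has the coefficient $x(1+\eps\M_\kappa)$. As in Lemma~\ref{lem:disp}, we obtain a solution when $F^m_\ell(\omega)=0$. Here $F_\ell^m$ is given by \eqref{eq:F}, with $V$ replaced by $V_m$ and $G_\ell$ replaced by
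\[
G^m_\ell(\omega)=4m^2\Theta\sum_\kappa\frac{|\kappa|}{2\nu}\,\frac{(1+\eps\M_\kappa)(1+\eps\M^{\mathrm e}_\kappa)}{\M^{\mathrm e}_\kappa-\M_\kappa}(\lambda+\omega).
\]
If $\M^{\mathrm e}_\kappa$ is infinite, these expressions are understood by continuity.

\subsection{End of the proof of Theorem \ref{thm:finite}}
Fix a disc $\mathbb D$ centered at $z_0$ and a large number $\eta$. Choose $\ell=\ell(m)$ so that $\eta_\ell=m/(2q^2)\to\eta$. Then $\eps=O(q^{-2})$ and $V_m=O(q^2)$.

For $E=\nu+qz$, we have $\sqrt{E^2-\mu^2}=\nu+q(z-\eta^2+o(1))$. By \eqref{eq:bessel}, Lemma~\ref{lem:asym} applies to $\Phi^{\mathrm e}$, with the limit
\[
\rho^{\mathrm e}(z)=\frac{d}{dz}\log\mathrm{Ai}\big(e^{-i\pi/3}(z-\eta^2)\big).
\]
Recall that $\mathrm{Ai}'/\mathrm{Ai}(y)=-\sqrt y+O(1/y)$ for $|\arg y|\leq\frac{3\pi}4$. Hence $\rho^{\mathrm e}+\eta\to0$ near $\mathbb D$ as $\eta\to+\infty$. For large $\eta$, the functions
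\[
D=\eta+\rho-\rho^{\mathrm e}\qquad\text{and}\qquad\rho-\eta-\rho^{\mathrm e}
\]
therefore have no zero on $\mathbb D$. By \eqref{eq:main2},
\[
(\M^{\mathrm e}_{\kappa_\pm}-\M_{\kappa_\pm})(\lambda\pm\omega)=\pm\frac{D_\ell}{2q}+\frac{(2\lambda+1)D'}{4q^2}+o(q^{-2}),
\]
where $D_\ell\to D$ is the same for both signs. The reciprocals of these two numbers are $O(q)$, and their sum tends to $-2(2\lambda+1)D'/D^2$. The factors $1+\eps\M$ that multiply them are $1+O(q^{-3})$.

The two other quotients in $F^m_\ell$ can be written as
\[
\frac{(1/\M+\eps)(1/\M^{\mathrm e}+\eps)}{1/\M-1/\M^{\mathrm e}},
\]
and they are $O(q^{-1})$ by \eqref{eq:minor2}. Since $m^2\sim4\eta^2q^4$, we conclude that, uniformly on $\mathbb D$,
\[
q^{-4}F^m_\ell(\nu+qz)\longrightarrow f_\eta(z):=8az-4\Theta(2\lambda+1)\,\frac{4\eta^2D'(z)}{D(z)^2}.
\]

As $\eta\to+\infty$, we have $D=2\eta+\rho+o(1)$, so $f_\eta\to f$. By Lemma~\ref{lem:limit} and Hurwitz's theorem, we can fix $\eta$ such that $f_\eta$ has an isolated zero inside $\mathbb D$. A second use of Hurwitz's theorem gives, for large $m$, a zero of $F_\ell^m$ with $\Im\omega\geq cq$. Since $q\sim\sqrt{m/(2\eta)}$, the theorem follows.

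\section{Bags of arbitrary shape}\label{sec:general}
Under the assumptions of Theorem~\ref{thm:general}, we build the pairs required by Lemma~\ref{lem:crit}. They are concentrated on a ray with many reflections, and they become smaller by one power of the frequency at each reflection.

\subsection{Broken rays}
\begin{lemma}\label{lem:ray}
Let $\tau>0$ and $J\geq2$. There is a future directed null ray in $\overline W$ that leaves $\Sigma$ transversally at a point $x_0$ of negative time, and is then reflected transversally at points $x_1,\dots,x_J$ whose times lie in $(0,\tau)$. It does not meet $\Sigma$ in between, and
\begin{equation}\label{eq:overlap}
\big(\psi(x_j),c(x_{j+1}-x_j)\psi(x_{j+1})\big)\neq0,\qquad1\leq j<J .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\mathbf k_0$ is future directed. Let $x\in\Sigma$ be close to the point in \eqref{eq:hyp}, and let $\mathbf k$ be null and close to $\mathbf k_0$, with $\mathbf k\cdot\n(x)=-\theta<0$. Then
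\[
d(x+s\mathbf k)=-\theta s+\tfrac12\varkappa s^2+O(s^3),
\]
where $\varkappa$ is close to $d\n(\mathbf k_0)\cdot\mathbf k_0>0$. The ray returns to $\Sigma$ at $s=2\theta/\varkappa+O(\theta^2)$, and there $\mathbf k\cdot\n=\theta+O(\theta^2)$. The reflection $\mathbf k\mapsto\mathbf k-2(\mathbf k\cdot\n)\n$ changes $\mathbf k$ by $O(\theta)$.

Start at time $-\theta^2$, and let $\theta\to0$ with $J$ fixed. All the points and directions converge to those in \eqref{eq:hyp}. By \eqref{eq:cliff},
\[
(\psi(x),c(\mathbf k)\psi(x+s\mathbf k))=sT(\mathbf k)+O(s^2),
\]
which gives \eqref{eq:overlap}.
\end{proof}

We identify vectors and covectors. At $x_j$, the incoming and outgoing directions are $\xi_j+\theta_j\n$ and $\xi_j-\theta_j\n$, where $\xi_j$ is tangent to $\Sigma$, $\theta_j>0$ and $\xi_j\cdot\xi_j=-\theta_j^2$.

\subsection{Waves along the ray}
The linearized equations are only real linear. We therefore regard $\C^{4N}$ as a real vector space and complexify it, with a new imaginary unit $\iota$. The form $(\cdot,\cdot)$ is extended bilinearly. Operators are considered microlocally near the points $(x_j,\xi_j)$, modulo smoothing operators.

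We use the geometric optics parametrix for transversal rays, see \cite[Chapters VIII and IX]{Tay} and \cite[Section 24.2 and Chapter 25]{Hor}. For $1\leq j\leq J$, it gives a scalar Fourier integral operator $\mathcal U_j$, from $\Sigma$ to $\R^{1+3}$, with the following properties.
\begin{enumerate}[\rm (a)]
\item It is bounded on each Sobolev space $H^r$. The function $\mathcal U_jy$ is supported near the segment $[x_{j-1},x_j]$, and $(\Box-m_0^2)\mathcal U_j$ is smoothing on $\overline W$.
\item The trace of $\mathcal U_jy$ on $\Sigma$ is $y$ near $x_j$, and $\mathcal J_jy$ near $x_{j-1}$. Here $\mathcal J_j$ is an elliptic Fourier integral operator of order $0$, associated with the billiard map that sends $(x_j,\xi_j)$ to $(x_{j-1},\xi_{j-1})$. The trace of $\mathcal U_1y$ on $\{t=0\}$ is also given by an elliptic operator of order $0$.
\item Applying $\Dir$ before taking a trace multiplies the principal symbol by $\iota c(\mathbf k)$, where $\mathbf k$ is the null covector carried by the segment.
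\end{enumerate}
We look for $g=\sum_jg_j$ and
\[
\zeta=\sum_{j=1}^J(\Dir-m_0)\,\mathcal U_jy_j ,
\]
where $g_j$ is scalar, $y_j$ is a section of $\operatorname{Ran}\Xi^+$, and both are localized near $(x_j,\xi_j)$. By (a), $P\zeta$ is negligible. Near $x_j$, the trace of $\zeta$ is
\[
A_jy_j+K_jy_{j+1},\qquad y_{J+1}=0 .
\]
Here $A_j$ is pseudodifferential, with principal symbol $\iota(c(\xi_j)+\theta_j)$. The principal symbol of $K_j$ is $\iota c(\xi_j-\theta_j\n)$ times that of $\mathcal J_{j+1}$.

The operator $\Xi^-A_j$ is elliptic, because $c(\xi_j)$ maps $\operatorname{Ran}\Xi^+$ onto $\operatorname{Ran}\Xi^-$. Define
\begin{align*}
B_j&=(\Xi^-A_j)^{-1}L,& C_j&=-(\Xi^-A_j)^{-1}\Xi^-K_j,\\
E_j&=2L^*A_jB_j+V,& Q_j&=2L^*(A_jC_j+K_j).
\end{align*}
The operators $B_j$ and $C_j$ have order $0$. Near $x_j$, the condition $R_2Z=0$ and the residual $R_3Z$ of $Z=(\zeta,g)$ take the form
\begin{equation}\label{eq:chain}
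y_j=B_jg_j+C_jy_{j+1},\qquad R_3Z=E_jg_j+Q_jy_{j+1}.
\end{equation}

\begin{lemma}\label{lem:symb}
The pseudodifferential operator $E_j$ has order at most $1$. For $j<J$, the Fourier integral operator $Q_jB_{j+1}$ is elliptic of order $2$.
\end{lemma}

\begin{proof}
We omit the index $j$. The principal symbols of $L$ and $L^*$ are $-\frac\iota2c(\xi)\psi$ and $\frac\iota2(c(\xi)\psi,\cdot)$. So the principal symbol of $B_j$ is $-\frac12\psi$. The symbol of order $2$ of $E_j$ is
\[
\tfrac12\big(c(\xi)\psi,c(\xi)\psi\big)+\tfrac12\theta\big(c(\xi)\psi,\psi\big).
\]
The first term vanishes by \eqref{eq:iso}, and the second by \eqref{eq:cliff}.

Let $\mathbf k=\xi-\theta\n$, a positive multiple of $x_{j+1}-x_j$. We leave out the nonzero scalar factor coming from $\mathcal J_{j+1}$. The principal symbol of $K_jB_{j+1}$ is then
\[
e=-\tfrac\iota2c(\mathbf k)\psi(x_{j+1}).
\]
Write $e^\pm=\Xi^\pm e$, with the projections at $x_j$. Since $c(\mathbf k)e=0$, we have $c(\xi)e=\theta c(\n)e$, and in particular $c(\xi)e^+=-\theta e^-$. The principal symbol of $A_jC_jB_{j+1}$ is thus
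\[
-(c(\xi)+\theta)\,c(\xi)^{-1}e^-=e^+-e^- .
\]
Adding $e$ and applying $2L^*$, we find that the principal symbol of $Q_jB_{j+1}$ is
\[
2\iota\,(c(\xi)\psi,e^+)=2\iota\,(c(\xi)\psi,e)=2\iota\theta\,(\psi,e)=\theta\big(\psi(x_j),c(\mathbf k)\psi(x_{j+1})\big).
\]
It does not vanish, by \eqref{eq:overlap}.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:general}}
Set $\widetilde B_J=B_J$ and, for $j=J-1,\dots,1$,
\[
S_j=-(Q_j\widetilde B_{j+1})^{-1}E_j,\qquad\widetilde B_j=B_j+C_j\widetilde B_{j+1}S_j .
\]
We claim that $\widetilde B_j-B_j$ is pseudodifferential of order $-1$. If this holds for $j+1$, then $Q_j\widetilde B_{j+1}$ is elliptic by Lemma~\ref{lem:symb}, and $S_j$ has order $-1$. The canonical maps of $C_j$ and $S_j$ are inverse to each other, so the claim holds for $j$.

In local coordinates $x'$ on $\Sigma$, let $g_1=\vartheta(x')e^{\iota\Lambda x'\cdot\xi_1}$, where $\vartheta$ is a cutoff with small support and $\vartheta(x_1)=1$. Put
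\[
g_{j+1}=S_jg_j,\qquad y_j=\widetilde B_jg_j .
\]
For every real $r$,
\[
\|g_j\|_{H^r}+\|y_j\|_{H^r}=O(\Lambda^{r+1-j}),
\]
and all smoothing errors are $O(\Lambda^{-\infty})$ in $C^\infty$. By \eqref{eq:chain}, the only residual in $\{t\geq0\}$ that is not $O(\Lambda^{-\infty})$ is $R_3Z=E_Jg_J$. It is $O(\Lambda^{4-J})$ in $L^\infty$. By (a) and the Sobolev embedding, $\|\zeta\|_{C^s}=O(\Lambda^{s+4})$. Moreover, $Z$ vanishes near $t=\tau$.

At $t=0$, only the term $j=1$ of $\zeta$ is present. Up to $O(\Lambda^{-\infty})$, it is supported near the point where the ray crosses $\{t=0\}$, which lies inside $\Omega_0$. It is the image of $g_1$ under an operator of order $1$, whose principal symbol is a nonzero multiple of $c(\xi_1)\psi+\theta_1\psi$. This vector is nonzero because $\psi(x_1)\neq0$. Hence $\|\zeta(0)\|_{L^2(\Omega_0)}\geq c\Lambda$.

The real part or the imaginary part of $Z$ with respect to $\iota$ satisfies the same bounds. We take it as $Z_\Lambda$, and we set $\phi_\Lambda=i\vartheta_0\zeta_\Lambda(0)$, where $\vartheta_0\in C_c^\infty(\Omega_0)$ is a nonnegative cutoff equal to $1$ on the region where $\zeta(0)$ concentrates. As $J$ and $\tau$ are arbitrary, Lemma~\ref{lem:crit} applies, and the theorem is proved.

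\end{document}
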